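\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\T{\mathbb T}\def\D{\mathbb D}\def\BB{\overline{\mathbb B}}
\def\HH{\mathcal H}\def\DD{\mathcal D}\def\MM{\mathcal M}\def\RR{\mathcal R}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Common frequent hypercyclicity for smooth families of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for a smooth family of operators, depending on any number of real parameters, to share a frequently hypercyclic vector. The operators have a common holomorphic field of eigenvectors, and the criterion asks for eigenvalues which are unimodular to first order in the parameter. No group structure is needed. We then show that the condition is sharp in three settings. A connected real-analytic family of functions of the backward shift has common frequently hypercyclic vectors over compact sets of parameters if and only if the symbols are unimodular on a common arc. The directional derivatives $\partial_a$, where $a$ runs through a countable union $M$ of real-analytic manifolds in $\C^d\setminus\{0\}$, share a frequently hypercyclic entire function if and only if $\T M$ is a countable union of totally real manifolds. In particular, one entire function is frequently hypercyclic for the derivatives in all real unit directions. Finally, for arbitrary smooth families of differential operators with constant coefficients, the criterion characterizes the local existence of a common frequently hypercyclic function with polynomially bounded orbits.
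\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous linear operator on a separable complex Fr\'echet space $X$. A vector $x$ is \emph{hypercyclic} for $T$ if its orbit is dense. Following Bayart and Grivaux \cite{BG}, it is \emph{frequently hypercyclic} if $\{n\in\N:\,T^nx\in U\}$ has positive lower density for each non-empty open set $U\subset X$. We write $FHC(T)$ for the set of these vectors, $\T$ for the unit circle, $\D$ for the unit disc and $B$ for the backward shift on $\ell^2(\N)$. Background can be found in \cite{BM}.

Since the theorem of Abakumov and Gordon \cite{AG} and the criterion of Costakis and Sambarino \cite{CS}, many continuous families are known to share a hypercyclic vector. The frequent version of the problem is much less understood. Category arguments are unavailable, because $FHC(T)$ is meagre \cite{BR}, and the model case has a negative answer: uncountably many positive multiples of $B$ never share a frequently hypercyclic vector \cite{BG}. Charpentier, Ernst, Mestiri and Mouze \cite{CEMM} developed the theory for countable families. They showed in particular that the operators $\lambda B$, $\lambda\in\Lambda$, share such a vector exactly when the moduli $|\lambda|$ form a countable relatively compact subset of $(1,+\infty)$. Mouze and Munnier \cite{MM} gave random constructions for countable families of weighted shifts and of polynomials in such shifts.

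For uncountable families, the positive results that we know of are of two kinds. The first kind concerns members of a group or a semigroup: rotations of one operator \cite[Theorem 6.28]{BM}, $C_0$-semigroups \cite{CMP}, and Bayart's theorems on operator groups \cite{Bay}. The second kind concerns families whose members stay close to each other under iteration. Costa, Ernst, Mestiri and Mouze \cite{CoEMM} measure the dependence of the $n$-th iterates on the parameter by a Lipschitz constant $F(n)$. They obtain common frequently hypercyclic vectors for bounded $F$, and non-existence results for unbounded $F$. For a smooth family of differential operators or of adjoint multipliers, however, there is usually no group, and $F$ grows linearly.

\begin{quest}\label{Q}
What decides whether a continuous family of such operators has a common frequently hypercyclic vector?
\end{quest}

We study this question in the eigenvector setting of Godefroy and Shapiro \cite{GS}. Let $\Omega\subset\C^d$ be a domain and let $E:\Omega\to X$ be a holomorphic map whose range spans a dense subspace. Let $\Lambda$ be a countable disjoint union of second countable smooth manifolds, of any dimensions, zero included. We call $(T_\lambda)_{\lambda\in\Lambda}$ a \emph{smooth family with symbols} $\varphi_\lambda$ if
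\[
T_\lambda E(z)=\varphi_\lambda(z)E(z),\qquad \lambda\in\Lambda,\ z\in\Omega,
\]
where $\varphi(\lambda,z)=\varphi_\lambda(z)$ is $C^\infty$, and holomorphic in $z$. This covers convolution operators on $H(\C^d)$, adjoint multipliers on the usual spaces of holomorphic functions, and holomorphic functions of $B$. We put $u=\log|\varphi|$, and $\partial_j=\partial/\partial\lambda_j$ in local coordinates.

\begin{defi}
The \emph{envelope} of the family at $\lambda$ is the set
\[
\Sigma_\lambda=\{z\in\Omega:\ u(\lambda,z)=0,\ d_\lambda u(\lambda,z)=0\}.
\]
A point $z_*\in\Sigma_{\lambda_*}$ is \emph{regular} if there are local coordinates $\lambda_1,\dots,\lambda_k$ near $\lambda_*$ and an integer $1\le r\le k+1$ such that
\begin{enumerate}[(R1)]
\item $d_z\varphi,d_z\partial_1\varphi,\dots,d_z\partial_{r-1}\varphi$ are linearly independent over $\C$ at $(\lambda_*,z_*)$;
\item near $(\lambda_*,z_*)$, the equations $u=\partial_1u=\dots=\partial_{r-1}u=0$ imply $d_\lambda u=0$.
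\end{enumerate}
\end{defi}

Thus $\Sigma_\lambda$ is the set where the level set $\{|\varphi_\lambda|=1\}$ touches the envelope, in the classical sense, of all these level sets. Condition (R2) is empty when $r=k+1$. By the implicit function theorem, if $z_*\in\Sigma_{\lambda_*}$ is regular, then $\Sigma_\lambda$ has regular points near $z_*$ for all $\lambda$ near $\lambda_*$. Our main result is the following.

\begin{thm}[Envelope criterion]\label{main}
Let $(T_\lambda)_{\lambda\in\Lambda}$ be a smooth family with symbols $\varphi_\lambda$. Suppose that
\begin{enumerate}
\item some compact set $Q\subset\Omega$ contains a regular point of $\Sigma_\lambda$ for each $\lambda\in\Lambda$;
\item the set $\{\varphi_\lambda:\,\lambda\in\Lambda\}$ is bounded in $H(\Omega)$, and its closure contains no constant.
\end{enumerate}
Then $\bigcap_{\lambda\in\Lambda}FHC(T_\lambda)\neq\emptyset$.

In particular, for any smooth family, $\bigcap_{\lambda\in K}FHC(T_\lambda)\neq\emptyset$ whenever $K\subset\Lambda$ is compact and each $\Sigma_\lambda$, $\lambda\in K$, has a regular point.
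\end{thm}

The second assertion is the first one applied to a small neighbourhood of $K$. For multiples of $B$, with $\Lambda$ a countable union of circles, (1) and (2) amount to the necessary and sufficient condition of \cite{CEMM}. So neither assumption can be dropped. For an interval of positive multiples the envelopes are empty, in agreement with the obstruction of \cite{BG}.

The next three theorems show that the envelope also governs non-existence. In one variable we obtain the following answer to Question \ref{Q}.

\begin{thm}\label{shift}
Let $\Lambda$ be a connected real-analytic manifold of positive dimension and let $R>1$. Let $\varphi$ be real-analytic on $\Lambda\times R\D$, each $\varphi_\lambda$ being holomorphic and non-constant. For the operators $\varphi_\lambda(B)$ on $\ell^2(\N)$, the following are equivalent:
\begin{enumerate}[(a)]
\item every compact set of parameters has a common frequently hypercyclic vector;
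\item some set of parameters of positive measure has one;
\item there is an analytic arc in $\D$ on which $|\varphi_\lambda|=1$ for all $\lambda\in\Lambda$.
\end{enumerate}
\end{thm}

In several variables the envelope can move with $\lambda$, and a new phenomenon appears. For $a\in\C^d$ let $\partial_a$ be the derivative in the direction $a$, acting on $H(\C^d)$. A real submanifold of a complex vector space is \emph{totally real} at a point if its tangent space there contains no complex line.

\begin{thm}\label{direct}
Let $M\subset\C^d\setminus\{0\}$ be a countable union of real-analytic submanifolds, for instance a semialgebraic set. Then $\bigcap_{a\in M}FHC(\partial_a)\ne\emptyset$ if and only if $\T M=\{\omega a:\,\omega\in\T,\,a\in M\}$ is a countable union of totally real submanifolds.
\end{thm}

For $d=1$ the condition says that the set of moduli is countable. For $d\geq2$ it holds for the real sphere $S^{d-1}$ and fails for the unit sphere of $\C^d$.

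For general differential operators we prove the converse under a growth restriction. We call $f\in H(\C^d)$ \emph{tempered} for $T$ if $\sup_{|w|\le1}|T^nf(w)|=O(n^m)$ for some $m$. The symbol of $P(D)$ is $P$, with $E(z)(w)=e^{z\cdot w}$ and $z\cdot w=\sum z_jw_j$. A subset of $\C^d$ is \emph{Zariski dense} if no non-zero holomorphic polynomial vanishes on it.

\begin{thm}\label{pde}
Let $(P_\lambda)_{\lambda\in\Lambda}$ be non-constant polynomials on $\C^d$, of bounded degree, whose coefficients are smooth functions on a manifold $\Lambda$. The following are equivalent:
\begin{enumerate}[(a)]
\item some entire function is tempered and frequently hypercyclic for $P_\lambda(D)$, for all $\lambda$ in a non-empty open set;
\item some entire function is tempered and hypercyclic for $P_\lambda(D)$, for all $\lambda$ in a non-empty open set;
\item $\Sigma_\lambda$ is Zariski dense in $\C^d$ for a non-meagre set of $\lambda$;
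\item some $\Sigma_\lambda$ has a regular point.
\end{enumerate}
\end{thm}

The vector in Theorem \ref{main} is built from random sums of wave packets. Producing Gaussian vectors from eigenvector fields is a method of \cite{BG}. Our packets are modelled on the Gaussian beams used for partial differential equations \cite{Ral}. Sharing time between subfamilies along geometric blocks is an idea taken from \cite{BR,CEMM,MM}. The last step in the proof of Proposition \ref{infinite} adapts Shkarin's use of entire functions of exponential type zero \cite{Shk}.

Section \ref{S2} contains the proof of Theorem \ref{main} and some examples. Theorem \ref{shift} is proved in Section \ref{S3}, and Theorems \ref{direct} and \ref{pde} in Section \ref{S4}. Section \ref{S5} records what is left open. The letters $c,C$ denote positive constants which may change from line to line unless they have been fixed.

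\section{A general criterion}\label{S2}

\subsection{The envelope near a regular point}

Fix a regular point $z_*\in\Sigma_{\lambda_*}$ and coordinates as in (R1) and (R2), with $\lambda_*=0$. Let $V$ be an open ball centred at $z_*$, as small as we wish, such that a branch $\Phi$ of $\log\varphi$ is defined near $\{0\}\times\overline V$. We treat time as one more parameter and put
\[
t=(t_0,\dots,t_k)=(t_0,\lambda),\qquad t_*=(1,0),\qquad \Psi(t,z)=t_0\Phi(\lambda,z).
\]
Then $\varphi_\lambda^n=e^{N\Psi(t,\cdot)}$ for $t=(n/N,\lambda)$. Write $t=(t',t'')$ with $t'=(t_0,\dots,t_{r-1})$. Subscripts of $\Psi$ denote derivatives. Near $(t_*,z_*)$, consider
\[
S=\{(t,z):\,z\in\Sigma_\lambda\}=\{\re\Psi_t=0\}=\{\re\Psi_{t'}=0\}.
\]
Note that $\re\Psi=0$ on $S$. By (R1), after a permutation of the coordinates of $\C^d$, the map
\begin{equation}\label{chart}
z\longmapsto(\Psi_{t'}(t,z),z_{r+1},\dots,z_d)
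\end{equation}
is a holomorphic chart near $z_*$. In this chart the fibre of $S$ over $t$ is $i\R^r\times\C^{d-r}$. Hence $S$ is a manifold, its projection to the $t$-space is a submersion, and every non-empty open subset of a fibre is a set of uniqueness for $H(V)$. We let $S_0=S\cap\{t''=0\}$, write its points as $\omega=(a,\zeta)$ with $a\in\R^{k+1}$, and put $\omega_*=(t_*,z_*)$.

The next lemma provides the sets along which our wave packets will travel.

\begin{lem}\label{leaves}
There is a smooth map $\gamma(\omega,t'')\in\R^r$, defined near $(\omega_*,0)$, with the following properties. Put $\hat t=(\gamma(\omega,t''),t'')$. Then $\hat t=a$ when $t''=0$, the map $(\omega,t'')\mapsto(\hat t,\zeta)$ is a diffeomorphism onto a neighbourhood of $\omega_*$ in $S$, and
\[
\Psi_z(\hat t,\zeta)=\Psi_z(a,\zeta).
\]
In particular each $\gamma(\cdot,t'')$ is a submersion.
\end{lem}

\begin{proof}
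Let $r\le j\le k$. The function $\re\Psi_{t_j}$ vanishes on $S$, which is defined by the submersion $\re\Psi_{t'}$. So there are smooth real functions $c_{jl}$ on $S$ such that
\[
d\re\Psi_{t_j}=\sum_{l<r}c_{jl}\,d\re\Psi_{t_l}\qquad\text{at the points of }S.
\]
Put $X_j=\partial_{t_j}-\sum_{l<r}c_{jl}\partial_{t_l}$. By the symmetry of second derivatives, the $t$-component of this identity reads $X_j\re\Psi_t=0$. Thus $X_j$ is tangent to $S$. The $z$-component reads $\re((X_j\Psi_z)\,dz)=0$, that is, $X_j\Psi_z=0$. Given $t''=(t_r,\dots,t_k)$, let $(\hat t,\zeta)$ be the image of $\omega$ under the time-one flow of $\sum_{j\ge r}t_jX_j$, the $t_j$ being regarded as constants. This flow preserves $z$ and $\Psi_z$. The $X_j$ span a complement of the tangent space of $S_0$ in that of $S$, so the inverse function theorem completes the proof.
\end{proof}

\subsection{Gaussian beams}

Let $\HH$ be the Hilbert space dual to the Bergman space $A^2(V)$, and let $\delta_z\in\HH$ be the evaluation at $z$. A function $h\in H^\infty(V)$ acts on $\HH$ by $(hy)(f)=y(hf)$, with norm at most $\|h\|_\infty$. For a complex measure $\nu$ with compact support in $\Omega$ we put
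\[
J\nu=\int E\,d\nu,\qquad\text{so that}\qquad T_\lambda J\nu=J(\varphi_\lambda\nu).
\]
Each $y\in\HH$ is represented by a measure on $V$ of total variation at most $C\|y\|$. This defines a continuous operator $J:\HH\to X$, and $T_\lambda Jy=J(\varphi_\lambda y)$. Since $J\delta_z=E(z)$, its range is dense, by the Hahn--Banach theorem and analytic continuation.

\begin{lem}\label{beams}
For $\eps>0$ small enough, let $\DD=\{\omega\in S_0:\,|\omega-\omega_*|<\eps\}$. There are vectors $b_{N,\omega}\in\HH$, continuous in $\omega\in\DD$, with the following properties. For $t=(t_0,\lambda)$ with $|\lambda|<\eps$, put
\[
v=t'-\gamma(\omega,t''),\qquad b^t=e^{N\Psi(t,\cdot)}b_{N,\omega},\qquad \alpha=b^t(1).
\]
Then, for large $N$ and uniformly in $t$ and $\omega$,
\begin{enumerate}
\item $\|b^t\|\le Ce^{-cN|v|^2}$ and $\|b^t-\alpha\delta_\zeta\|\le CN^{-1/2}e^{-cN|v|^2}$ if $0\le t_0\le2$;
\item $|\alpha|\ge1/2$ if $|v|\le\eps N^{-1/2}$;
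\item $\|b^t\|\le Ce^{-cNt_0}$ if $t_0\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{chart} there are $0<\rho\le1$ and, for $\omega$ near $\omega_*$, holomorphic maps $z_\omega$ from $\{s\in\C^r:\,|s|<3\rho\}$ into a fixed compact subset of $V$, depending smoothly on $\omega$, such that
\begin{equation}\label{disc}
z_\omega(0)=\zeta,\qquad \Psi_{t'}(a,z_\omega(s))=\Psi_{t'}(a,\zeta)+is.
\end{equation}
Put $G(t,s)=\Psi(t,z_\omega(s))-\Psi(a,z_\omega(s))$. Let $0\le t_0\le2$, so that $|v|\le2$. We claim that for $|s|\le2\rho$,
\begin{equation}\label{phase}
G(t,s)=i\vartheta+iv\cdot s+R,\qquad |R|\le C_0\big(|v|\min(|v|,\eps)+\eps|s|^2\big),
\end{equation}
where $\vartheta$ is real and independent of $s$, and $C_0\ge1$ is independent of $\eps$.

Indeed $|\hat t-a|=O(\eps)$, so $G(\hat t,\cdot)=O(\eps)$. By Lemma \ref{leaves}, this function is purely imaginary at $0$ and has a critical point there. Hence it differs from an imaginary constant by $O(\eps|s|^2)$. Next, $\Psi$ is linear in $t_0$ and the components of $v$ other than $v_0$ are $O(\eps)$. Therefore
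\[
G(t,s)-G(\hat t,s)=v\cdot\Psi_{t'}(\hat t,z_\omega(s))+O(|v|\min(|v|,\eps)).
\]
Finally, \eqref{disc} gives $\Psi_{t'}(\hat t,z_\omega(s))=\Psi_{t'}(\hat t,\zeta)+is+O(\eps|s|)$, and $\Psi_{t'}(\hat t,\zeta)$ is purely imaginary. Since $\eps|v||s|\le\eps|v|^2+\eps|s|^2$ and $\eps|v|\le2\min(|v|,\eps)$, the claim follows.

Fix $A=1/(8C_0)$ and $\kappa=A\rho^2/16$, and assume that $C_0\eps\le\kappa/8$. For $\eta\in\R^r$ with $|\eta|\le\kappa$ let $\Gamma_\eta=\{\sigma+i\eta:\,\sigma\in\R^r,\,|\sigma|\le\rho\}$. With $\eta_0=(\kappa,0,\dots,0)$, we define
\[
b_{N,\omega}(f)=\Big(\frac{AN}{2\pi}\Big)^{r/2}\int_{\Gamma_{\eta_0}}f(z_\omega(s))\,e^{-N\Psi(a,z_\omega(s))-ANs\cdot s/2}\,ds .
\]
Then $b^t(f)$ is the same integral with exponential factor $e^{NH(s)}$, where $H(s)=G(t,s)-As\cdot s/2$.

If $|\sigma|=\rho$ and $|\eta|\le\kappa$, then \eqref{phase} gives $|R|\le\kappa$ and
\[
\re H(\sigma+i\eta)\le2\kappa+\kappa-A(\rho^2-\kappa^2)/2\le-4\kappa .
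\]
By Stokes' formula we may thus replace $\Gamma_{\eta_0}$ by any $\Gamma_\eta$, with an error $O(e^{-\kappa N})\|f\|$. This error is harmless in (1) and (2), because $|v|\le2$.

For (1), take $\eta=hv/|v|$ with $h=\min(|v|/A,\kappa)$, and $\eta=0$ if $v=0$. We have $C_0\min(|v|,\eps)\le h/8$, $C_0\eps\le A/8$ and $Ah\le|v|$. So $|R|\le h|v|/4+A|\sigma|^2/8$ on $\Gamma_\eta$, and
\[
\re H\le-h|v|+\tfrac12Ah^2-\tfrac12A|\sigma|^2+|R|\le-\tfrac14h|v|-\tfrac14A|\sigma|^2 .
\]
As $h\ge\kappa|v|/2$, the first estimate follows. For the second one, apply $b^t$ to $f-f(\zeta)$, which is $O(|\sigma|+|v|)\|f\|$ at $z_\omega(\sigma+i\eta)$, and decrease $c$.

For (2), take $\eta=0$ and rescale:
\[
e^{-iN\vartheta}\alpha=\Big(\frac A{2\pi}\Big)^{r/2}\int_{|\sigma|\le\rho\sqrt N}e^{-A|\sigma|^2/2+R_1}\,d\sigma+o(1),\qquad |R_1|\le\eps|\sigma|+C_0\eps^2+C_0\eps|\sigma|^2.
\]
This is within $1/2$ of $1$ if $\eps$ is small and $N$ is large.

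For (3), the first component of \eqref{disc} shows that $\re\Phi(\lambda,z_\omega(s))=-\kappa+O(\eps)$ and $\re\Psi(a,z_\omega(s))=-a_0\kappa$ on $\Gamma_{\eta_0}$. If $\eps$ is small and $t_0\ge2$, we get $\re H\le-\kappa t_0/4-A|\sigma|^2/2$ there.
\end{proof}

\subsection{Random sums of beams}

We now solve the problem near $\lambda_*$, on one block of time.

\begin{prop}\label{local}
There are $0<\delta_0\le1$, $c>0$ and vectors $y_N\in\HH$ with the following properties.
\begin{enumerate}
\item For large $N$, all $|\lambda|\le\delta_0$ and all $n\in\N$, we have $\|\varphi_\lambda^ny_N\|\le N$. Moreover $\|\varphi_\lambda^ny_N\|\le e^{-c(N+n)}$ if $n\notin[N/2,2N]$.
\item For each $0<\delta\le\delta_0$ and each non-empty open set $U\subset X$, there is $p>0$ such that, for large $N$ and all $|\lambda|\le\delta_0$,
\[
\operatorname{card}\{n\in[N,(1+\delta)N]:\,T_\lambda^nJy_N\in U\}\ge pN .
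\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\delta_0<\eps$ so that the equation $\gamma(\omega,t'')=t'$ has a solution $\omega\in\DD$ for each $t$ in $\Theta=[1,1+\delta_0]\times\{|\lambda|\le\delta_0\}$. Let $\mathbf W$ be a complex Gaussian white noise on $\DD$, for the Riemannian volume, and put
\[
y_N=N^{r/4}\int_\DD b_{N,\omega}\,d\mathbf W(\omega),\qquad Y_N(t)=e^{N\Psi(t,\cdot)}y_N .
\]
We show that (1) and (2) hold almost surely.

Since $\gamma(\cdot,t'')$ is a submersion near $\overline\DD$, we have
\begin{equation}\label{vol}
N^{r/2}\int_\DD e^{-cN|v|^2}\,d\omega\le C .
\end{equation}
Lemma \ref{beams} therefore gives $\mathbb E\|Y_N(t)\|^2\le C$ for $t_0\geq0$, and $\mathbb E\|Y_N(t)\|^2\le Ce^{-cN(1+t_0)}$ if moreover $t_0\notin[1/2,2]$. Let $\mathcal N_m$ be an $m^{-3}$-net of $\{|\lambda|\le\delta_0\}$ with $O(m^{3k})$ points. All moments of a Gaussian vector are comparable. So Markov's inequality and the Borel--Cantelli lemma give the bounds in (1), with an extra factor $1/2$, for $\lambda\in\mathcal N_{N+n}$. They extend to all $\lambda$ because
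\begin{equation}\label{lip}
\|\varphi_\mu^ny-\varphi_\lambda^ny\|\le(e^{Cn|\mu-\lambda|}-1)\|\varphi_\lambda^ny\|,\qquad y\in\HH .
\end{equation}

We next claim that for every open ball $U_0\subset\HH$,
\begin{equation}\label{small}
p_0:=\liminf_{N\to\infty}\ \inf_{t\in\Theta}\mathbb P(Y_N(t)\in U_0)>0 .
\end{equation}
Otherwise $\mathbb P(Y_N(t_N)\in U_0)\to0$ along a subsequence, with $t_N\to t\in\Theta$. By Lemma \ref{beams}(1) and \eqref{vol}, $Y_N(t_N)$ differs by $O(N^{-1/2})$ in quadratic mean from $N^{r/4}\int_\DD\alpha\delta_\zeta\,d\mathbf W$. This Gaussian vector has covariance form $f\mapsto\int|f|^2d\nu_N$, where $\nu_N$ is the image of $N^{r/2}|\alpha|^2d\omega$ under $\omega\mapsto\zeta$. The measures $\nu_N$ have bounded mass and live on a fixed compact subset of $V$, so we may assume that $\nu_N\to\nu$ weakly. As $\zeta\mapsto\delta_\zeta$ is continuous, the covariance operators converge in trace norm. Hence $Y_N(t_N)$ converges in law to the complex Gaussian measure $\mathfrak m$ with covariance form $\int|f|^2d\nu$.

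Let $\omega_0=(a,\zeta)\in\DD$ satisfy $\gamma(\omega_0,t'')=t'$. Any fixed neighbourhood of $\omega_0$ meets the set $\{|t_N'-\gamma(\omega,t_N'')|\le\eps N^{-1/2}\}$ in volume at least $cN^{-r/2}$ for large $N$. So $\zeta\in\operatorname{supp}\nu$, by Lemma \ref{beams}(2). By Lemma \ref{leaves}, these points $\zeta$ form a non-empty open subset of the fibre of $S$ over $t$, which is a set of uniqueness. Thus the covariance of $\mathfrak m$ is injective and $\mathfrak m$ has full support. Then $\liminf\mathbb P(Y_N(t_N)\in U_0)\ge \mathfrak m(U_0)>0$, a contradiction. This proves \eqref{small}.

Let $Z_N(t)$ be the part of the stochastic integral $Y_N(t)$ taken over $\{|v|\le N^{-1/3}\}$. Then $\mathbb E\|Y_N(t)-Z_N(t)\|^2\le Ce^{-cN^{1/3}}$ on $\Theta$. So almost surely $Y_N-Z_N\to0$, uniformly over the points $(n/N,\lambda)\in\Theta$ with $\lambda\in\mathcal N_N$. For fixed $\lambda$, the domains of integration for $n$ and $n'$ are disjoint when $|n-n'|>2N^{2/3}$. Split the integers of $[N,(1+\delta)N]$ into classes modulo $\lceil3N^{2/3}\rceil$. Each class gives at least $\delta N^{1/3}/4$ independent vectors $Z_N(n/N,\lambda)$. By Hoeffding's inequality and \eqref{small}, outside an event of probability $O(Ne^{-cN^{1/3}})$, a proportion at least $p_0/2$ of all these vectors lie in the ball $2U_0$ with the same centre and twice the radius. We sum over $\lambda\in\mathcal N_N$ and over $N$, and then use \eqref{lip} and (1). Almost surely, for large $N$ and all $|\lambda|\le\delta_0$, we obtain $\varphi_\lambda^ny_N\in3U_0$ for a proportion at least $p_0/2$ of the integers $n\in[N,(1+\delta)N]$.

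Since $J$ has dense range, $U_0$ can be chosen so that $J(3U_0)\subset U$. It suffices to treat countably many $U$ and $\delta$, so (2) follows.
\end{proof}

\begin{coro}\label{tempered}
If $\Sigma_{\lambda_*}$ has a regular point, there is $x\in X$ such that, for all $\lambda$ near $\lambda_*$, $x\in FHC(T_\lambda)$ and the sequence $(T_\lambda^nx/n)_{n\ge1}$ is bounded.
\end{coro}

\begin{proof}
Take $x=\sum_{j\ge j_0}Jy_{8^j}$ with $j_0$ large. Each $n$ lies in at most one interval $[8^j/2,2\cdot8^j]$. By (1), the corresponding term of $T_\lambda^nx$ is $O(n)$, and the sum of the other terms tends to $0$ as $n\to\infty$. Now apply (2).
\end{proof}

\subsection{From the local to the global statement}

A vector built for one neighbourhood in $\Lambda$ may have exponentially growing orbits for other parameters. We correct this by moving measures from one part of $\Omega$ to another. Write $\nu\sim\mu$ if two measures agree on $H(\Omega)$; then $J\nu=J\mu$. We denote by $\|\nu\|$ the total variation, by $\|f\|_K$ the supremum on $K$, and by $\BB(z,\rho)$ a closed ball.

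\begin{lem}\label{split}
Let $\Delta,K,K'\subset\Omega$ be compact and $0<\theta<1$, and suppose that
\begin{equation}\label{two}
\|f\|_K\le\|f\|_\Delta^\theta\|f\|_{K'}^{1-\theta},\qquad f\in H(\Omega).
\end{equation}
For each measure $\nu$ on $K$ and each $\tau>0$, there are measures $\nu'$ on $\Delta$ and $\nu''$ on $K'$ such that $\nu\sim\nu'+\nu''$, $\|\nu'\|\le e^{(1-\theta)\tau}\|\nu\|$ and $\|\nu''\|\le e^{-\theta\tau}\|\nu\|$.
\end{lem}

\begin{proof}
We have $|\int f\,d\nu|\le\|\nu\|\big(e^{(1-\theta)\tau}\|f\|_\Delta+e^{-\theta\tau}\|f\|_{K'}\big)$ for $f\in H(\Omega)$. Apply the Hahn--Banach theorem in $C(\Delta)\oplus C(K')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the pairs $(\psi,z)$ with $\psi$ in the closure of $\{\varphi_\lambda\}$, $z\in Q$ and $|\psi(z)|=1$. They form a compact set, by Montel's theorem, and each $\psi$ is an open map. So we can fix $\rho,\rho_1,c>0$ such that, for each such pair,
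\begin{itemize}
\item $\BB(z,4\rho)\subset\Omega$, and $\psi$ has no zero in this ball;
\item $\BB(z,\rho)$ contains closed balls $\Delta^+$ and $\Delta^-$ of radius $\rho_1$ with $\pm\log|\psi|\ge2c$ on $\Delta^\pm$.
\end{itemize}
Let $K$ be the closed $4\rho$-neighbourhood of $Q$. Hadamard's three circles inequality, applied along chains of balls, gives a compact set $K'\supset K$ in $\Omega$ and $0<\theta<1$ such that \eqref{two} holds for every ball $\Delta\subset K$ of radius $\rho_1$. Decreasing $\theta$, we also have \eqref{two} for all the triples $(\Delta^+,\BB(z,\rho),\BB(z,4\rho))$.

\smallskip
\emph{Step 1: blocks of uniform size.} Fix $\lambda_*$ and a regular point $z_*\in Q$, and let $\Delta^\pm$ be the balls attached to $(\varphi_{\lambda_*},z_*)$. Apply Proposition \ref{local} with $V\subset\BB(z_*,\rho)$. Represent $\varphi_{\lambda_*}^Ny_N$ by a measure $\nu$ on $V$ with $\|\nu\|\le CN$. Lemma \ref{split} with $\tau=cN$ gives $\nu\sim\nu'+\nu''$, with $\nu'$ on $\Delta^+$ and $\nu''$ on $\BB(z_*,4\rho)$. By polynomial approximation, this identity holds for all functions holomorphic near $\BB(z_*,4\rho)$. Put $\mu_N=\varphi_{\lambda_*}^{-N}\nu'$ for large $N$, and $\mu_N=0$ otherwise. Then
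\[
\|\mu_N\|\le e^{-cN}\quad\text{for all }N,
\]
and for large $N$,
\[
T_\lambda^nJy_N-T_\lambda^nJ\mu_N=J\big(\varphi_\lambda^n\varphi_{\lambda_*}^{-N}\nu''\big),\qquad \|\nu''\|\le CNe^{-\theta cN}.
\]
Choose $\delta>0$ and a neighbourhood $W$ of $\lambda_*$ so small that $|\varphi_\lambda^n\varphi_{\lambda_*}^{-N}|\le e^{\theta cN/2}$ on $\BB(z_*,4\rho)$, for $\lambda\in W$ and $N\le n\le(1+\delta)N$. For these $\lambda$ and $n$ the above difference tends to $0$. Hence, for each non-empty open set $U$, there is $p>0$ such that
\begin{equation}\label{visits}
\operatorname{card}\{n\in[N,2N]:\,T_\lambda^nJ\mu_N\in U\}\ge pN\qquad(\lambda\in W,\ N\text{ large}).
\end{equation}
We may also assume that $|\varphi_\lambda|\le e^{-c}$ on $\Delta^-$ for $\lambda\in W$.

\smallskip
\emph{Step 2: gluing.} Cover $\Lambda$ by such neighbourhoods $W_i$, $i\in\N$, with measures $\mu_N^i$ and balls $\Delta_i^-$. Let $i(j)$ be the $2$-adic valuation of $j\geq1$. Put $N_j=L^j$, where $L\ge4/\theta$ is a large integer, and $\sigma_j=\mu_{N_j}^{i(j)}$. Starting from $\nu_0=0$, we construct measures $\nu_j$ on $K$ with $\|\nu_j\|\le e^{cN_j}$. Given $\nu_{j-1}$, Lemma \ref{split} with $\tau=cN_j/2$ yields $\nu_j'$ on $\Delta_{i(j)}^-$ and $\nu_j''$ on $K'$ such that
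\[
\nu_{j-1}\sim\nu_j'+\nu_j'',\qquad\|\nu_j'\|\le e^{cN_j/2},\qquad\|\nu_j''\|\le e^{-\theta cN_j/4}.
\]
We put $\nu_j=\nu_j'+\sigma_j$, which satisfies the required bound if $L$ is large. Since $J\nu_j-J\nu_{j-1}=J(\sigma_j-\nu_j'')$, the vectors $J\nu_j$ converge to some $x\in X$, and for each $j$,
\[
x=J\sigma_j+J\nu_j'+\sum_{l>j}J(\sigma_l-\nu_l'').
\]
Let $M\ge1$ bound all the symbols on $K'$. For $\lambda\in W_{i(j)}$ and $N_j\le n\le2N_j$, the vector $T_\lambda^nx-T_\lambda^nJ\sigma_j$ is the image under $J$ of a measure on $K'$ of total variation at most
\[
e^{-cN_j/2}+2M^{2N_j}\sum_{l>j}e^{-\theta cN_l/4}.
\]
This tends to $0$ if $L$ is large enough. Each set $\{j:\,i(j)=i\}$ has bounded gaps, so \eqref{visits} shows that $x\in FHC(T_\lambda)$ for all $\lambda\in W_i$ and all $i$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $B_1,\dots,B_d$ be the coordinate backward shifts on $\ell^2(\N^d)$, with $\Omega=\D^d$ and $E(z)=(z^n)_{n\in\N^d}$. For the family $2\sum a_jB_j$, $a\in S^{d-1}$, the point $z=a/2$ is regular, with $r=k+1=d$. So these operators share a frequently hypercyclic vector. Since (R2) is empty here, the conclusion survives all sufficiently small smooth perturbations of the symbols.
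\end{ex}

\begin{ex}
The operators $(2B-a)(I-2\bar aB)^{-1}$, $|a|<1/2$, have symbols which are unimodular on the circle $|z|=1/2$. Each point of this circle is regular, with $r=1$. So each compact set of parameters has a common frequently hypercyclic vector.
\end{ex}

\begin{ex}
Consider the wave operators $P(D)$ on $H(\C^2)$, where $P$ is a real quadratic form of discriminant $1$. Up to a rotation, these forms are locally parametrized by
\[
P=\frac{(z_2-az_1)(z_2-bz_1)}{b-a},\qquad a\ne b\in\R .
\]
Each of the equations $\partial u/\partial a=0$ and $\partial u/\partial b=0$ says that $z_2/z_1$ lies on the circle with diameter $[a,b]$. So there are regular points, with $r=k=2$, and every compact set of these operators shares a frequently hypercyclic function.

The positive definite forms of determinant $1$ behave differently. At $P=z_1^2+z_2^2$ the logarithmic derivatives are $g_1=(z_1^2-z_2^2)/P$ and $g_2=2z_1z_2/P$. They cannot both be purely imaginary, as $g_1^2+g_2^2=1$. By a linear change of variables all the envelopes are empty. By Theorem \ref{pde}, no non-empty open set of these operators shares a tempered hypercyclic function.
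\end{ex}

\section{Common frequent hypercyclicity for functions of the backward shift}\label{S3}

\subsection{A necessary condition}

We recall Landau's lemma \cite[\S3.9]{Tit}. Let $h$ be holomorphic on $|\zeta-\zeta_0|\le R$, with $h(\zeta_0)\neq0$ and $|h|\le e^A|h(\zeta_0)|$ for some $A\ge1$. Then $h$ has $O(A)$ zeros $\zeta_l$ in $|\zeta-\zeta_0|\le R/2$, and
\[
\frac{h'(\zeta)}{h(\zeta)}=\sum_l\frac1{\zeta-\zeta_l}+O(A/R),\qquad|\zeta-\zeta_0|\le R/4 .
\]
We need two consequences. The second one will be used in Section \ref{S4}.

\begin{lem}\label{landau}
\begin{enumerate}
\item Let $h\not\equiv0$ be entire of exponential type zero, and let $s,\eta>0$. The integers $m\geq0$ such that $|h'/h|\le\eta$ on $[m,m+s]$ form a set of density one.
\item If $h$ is holomorphic on $10\D$ and $|h|\le e^A$ with $A\ge1$, then
\[
\int_{-1}^1\frac{|\im(\bar hh')|}{1+|h|^2}\,dx\le CA .
\]
\end{enumerate}
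\end{lem}

\begin{proof}
(1) On $[0,R]$ we have $h'/h=g+o(1)$, where $g(x)=\sum_l1/(x-\zeta_l)$ has $o(R)$ terms. By the weak type inequality for Cauchy transforms, $|g|\le\eta/3$ outside a set of measure $o(R)$. Moreover, the integral of $|g'|$ outside the intervals $|x-\re\zeta_l|\le1$ is $o(R)$. So all but $o(R)$ of the intervals $[m,m+s]\subset[0,R]$ contain a point where $|g|\le\eta/3$ and satisfy $\int_m^{m+s}|g'|\le\eta/3$.

(2) If $|h|\le e^{-A}$ on $[-1,1]$, use Cauchy's estimate. Otherwise apply Landau's lemma with $R=8$, at a point of $[-1,1]$ where $|h|>e^{-A}$. The integrand is at most $|\im(h'/h)|$, and $\int_\R|\im(x-\zeta_l)^{-1}|\,dx\le\pi$.
\end{proof}

In the rest of this section we are in the setting of Theorem \ref{shift}. We put $T_\lambda=\varphi_\lambda(B)$ and compute the envelopes in the whole disc $R\D$.

\begin{prop}\label{infinite}
Let $x\in\ell^2(\N)$. For almost every $\lambda$ such that $x\in FHC(T_\lambda)$, the set $\Sigma_\lambda\cap\overline\D$ is infinite.
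\end{prop}

\begin{proof}
We work in a relatively compact coordinate ball of dimension $k$. For $U$ in a countable base of open balls of $\ell^2(\N)$, let $d_U(\lambda)$ be the lower density of $\{n:\,T_\lambda^nx\in U\}$. Let $\lambda_*$ be a Lebesgue point of all the $d_U$, put $T=T_{\lambda_*}$, and assume that $x\in FHC(T)$. Suppose that $\Sigma_{\lambda_*}\cap\overline\D$ is finite.

Choose distinct $\omega_1,\dots,\omega_s\in\T$, $s\ge1$, including the values of $\varphi_{\lambda_*}$ on this set, and let $q(w)=\prod_l(w-\omega_l)$. Since $q(T)\ne0$, there are a functional $e$ and a basic ball $U$ such that
\begin{equation}\label{target}
|e(q(T)y)|\ge1,\qquad y\in U .
\end{equation}
Put $\delta=d_U(\lambda_*)>0$, and let $M$ bound the norms of $x$ and of the vectors of $U$.

\smallskip
\emph{Step 1: a Lipschitz majorant.} Fix $C_1>0$ with $\|T_\lambda\|\le e^{C_1}$ on our ball, put $A=4C_1/\delta$, and let
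\[
\beta(n,\lambda)=\log\max\Big(M,\ \max_{0\le j\le n}e^{-Aj}\|T_\lambda^{n-j}x\|\Big).
\]
Then $-A\le\beta(n,\lambda)-\beta(n-1,\lambda)\le C_1$. Since $\partial_jT_\lambda^nx=n(\partial_jT_\lambda)T_\lambda^{n-1}x$, Gronwall's lemma shows that $\beta(n,\cdot)$ is $Cn$-Lipschitz. Call $(n,\lambda)$ \emph{good} if $T_\lambda^nx\in U$ and $\beta(n,\lambda)=\log M$. If $T_\lambda^nx\in U$ and $(n,\lambda)$ is not good, then $\beta(n,\lambda)=\beta(n-1,\lambda)-A$. Summing the increments of $\beta$, we see that this happens for at most $C_1N/A$ integers $n\le N$. So for each $\lambda$ the good $n$ have lower density at least $d_U(\lambda)-\delta/4$.

\smallskip
\emph{Step 2: rescaling.} For each large integer $L$ there are $n_L\ge L^2$ and $\lambda_L$, with $|\lambda_L-\lambda_*|\le1/L$, such that
\[
G_L=\{(m,t)\in\{0,\dots,L-1\}^{1+k}:\ (n_L+m,\lambda_L+t/n_L)\text{ is good}\}
\]
has at least $\delta L^{k+1}/4$ elements. To see this, take a small ball $W$ around $\lambda_*$ on which the mean of $d_U$ is at least $3\delta/4$. By Fatou's lemma, the good points occupy a proportion at least $\delta/2-o(1)$ of $\{L^2,\dots,N\}\times W$ as $N\to\infty$. Each map $(n,\lambda)\mapsto(n+m,\lambda+t/n)$ preserves measure and changes this product set by $o(N)$ in measure. It remains to average.

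We now use Furstenberg's correspondence principle. The uniform distributions on the translates $G_L-\xi$, $\xi\in\{0,\dots,L-1\}^{1+k}$, accumulate at a translation invariant probability on the subsets of $\Z^{1+k}$. It gives mass at least $\delta/4$ to the sets containing $0$. By the pointwise ergodic theorem, almost every set $G\ni0$ has positive density along the dilates of each rational box, and $\{m\ge0:\,(m,0)\in G\}$ has positive density. The first property implies that $\operatorname{dist}(\xi,G)=o(|\xi|)$. Fix such a $G$ in the support of the probability. Along a subsequence, it is the pointwise limit of translates $G_L-(m_L,t_L)$ as above. Put
\[
Y_L(m,t)=T_{\lambda_L+(t_L+t)/n_L}^{\,n_L+m_L+m}\,x,\qquad(m,t)\in\Z\times\R^k,
\]
which is defined on any bounded set for large $L$. By Step 1, on each bounded set we eventually have $\|Y_L(\xi)\|\le Me^{C\operatorname{dist}(\xi,G)}$, with $C$ independent of that set. The formula for $\partial_jT_\lambda^nx$ shows that the $Y_L$ are also locally equi-Lipschitz in $t$. A subsequence thus converges weakly at each point to a function $Y$. Passing to the limit in the integrated form of that formula, we get
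\begin{equation}\label{system}
Y(m+1,t)=TY(m,t),\qquad \partial_{t_j}Y(m+1,t)=(\partial_j\varphi)_{\lambda_*}(B)\,Y(m,t).
\end{equation}
Moreover $\|Y(\xi)\|\le Me^{o(|\xi|)}$. Put $a_m=e(Y(m,0))$ and write $q(w)=\sum q_jw^j$. By \eqref{target},
\begin{equation}\label{pattern}
\max_{0\le j\le s}|a_{m+j}|\le C\quad\text{and}\quad\Big|\sum_{j=0}^sq_ja_{m+j}\Big|\ge1\qquad\text{if }(m,0)\in G .
\end{equation}

\smallskip
\emph{Step 3: the spectrum of $Y$.} Let $Z_\eps$ be the Banach space of solutions of \eqref{system} with finite norm $\sup_\xi e^{-\eps|\xi|}\|Y(\xi)\|$. Our $Y$ belongs to every $Z_\eps$. The shift $B$ acts pointwise on $Z_\eps$ as a contraction $\tilde B$. By \eqref{system}, $\varphi_{\lambda_*}(\tilde B)$ is the unit translation in $m$. It is invertible, so $g_j=(\partial_j\varphi/\varphi)_{\lambda_*}$ is holomorphic near $\sigma(\tilde B)$. Then $g_j(\tilde B)=\partial_{t_j}$, and $\exp g_j(\tilde B)$ is the unit translation in $t_j$. These translations and their inverses have norm at most $e^\eps$. The spectral mapping theorem gives
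\[
\sigma(\tilde B)\subset\{z\in\overline\D:\ |u(\lambda_*,z)|\le\eps,\ |\partial_ju(\lambda_*,z)|\le\eps\text{ for all }j\}.
\]
These compact sets decrease to $\Sigma_{\lambda_*}\cap\overline\D$ as $\eps\to0$. Using the resolvent of $\varphi_{\lambda_*}(\tilde B)$, we conclude that $\sum_{m\ge0}a_mw^{-m-1}$ extends holomorphically to $\C\setminus\{\omega_1,\dots,\omega_s\}$. Integrating it against $w^m$ on arbitrarily small circles around the $\omega_l$, we obtain
\[
a_m=\sum_{l=1}^s\omega_l^mh_l(m),\qquad m\ge0,
\]
where the $h_l$ are entire of exponential type zero.

Let $\eta>0$ be small. By Lemma \ref{landau}(1), there is $m\ge0$ with $(m,0)\in G$ such that
\[
a_{m+j}=\sum_l\omega_l^jc_l(1+O(\eta)),\qquad 0\le j\le s,
\]
where $c_l=\omega_l^mh_l(m)$. The Vandermonde matrix of the $\omega_l$ is invertible, so the first part of \eqref{pattern} gives $c_l=O(1)$. Since $q(\omega_l)=0$, we get $\sum_jq_ja_{m+j}=O(\eta)$. This contradicts \eqref{pattern}.
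\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{shift}]
Assume (c), with an open arc $\Gamma$, and take $\Omega=\D$ and $E(z)=(z^n)_{n\ge0}$. Given $\lambda_*$, choose $z_*\in\Gamma$ with $\varphi_{\lambda_*}'(z_*)\ne0$. Near $(\lambda_*,z_*)$ the set $\{u=0\}$ is a hypersurface containing $\Lambda\times\Gamma$, so the two sets coincide there. Hence $z_*$ is regular, with $r=1$, and Theorem \ref{main} gives (a). Clearly (a) implies (b).

Assume (b). By Proposition \ref{infinite}, $\Sigma_\lambda\cap\overline\D$ is infinite and $T_\lambda$ is hypercyclic for a set of $\lambda$ of positive measure. An infinite compact semianalytic set contains an analytic arc \cite{BiM}. This arc cannot lie in $\T$, for otherwise $|\varphi_\lambda|=1$ on $\T$ and $T_\lambda$ would be a contraction. So for these $\lambda$ the set $\Sigma_\lambda\cap\D$ contains an arc.

Cover the hypersurface $\{u=0,\ \varphi_\lambda'(z)\ne0\}\subset\Lambda\times\D$ by countably many connected real-analytic charts, with coordinates $(\lambda,\arg\varphi)$. By Fubini's theorem, in one of them $d_\lambda u$ vanishes on a set of positive measure, and hence identically. The vector fields $\partial_j$ are then tangent to this piece of hypersurface, which therefore contains a product $W\times\Gamma$ of an open set and an analytic arc. By analytic continuation in $\lambda$, we have $|\varphi_\lambda|^2=1$ on $\Gamma$ for all $\lambda\in\Lambda$.
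\end{proof}

\section{Common frequent hypercyclicity for differential operators}\label{S4}

Given $f\in H(\C^d)$ and a polynomial $q$, we write $\ell(q)=(q(D)f)(0)$. For $q\neq0$, the map $h\mapsto(q(D)h)(0)$ is a non-zero continuous functional on $H(\C^d)$.

\subsection{Directional derivatives}

We begin with an obstruction which holds for operators of any order.

\begin{prop}\label{complex}
Let $M$ be a connected real-analytic submanifold of a finite-dimensional complex space of polynomials, and suppose that $M$ is totally real at no point. Then for each $f\in H(\C^d)$, we have $f\notin FHC(P(D))$ for almost every $P\in M$.
\end{prop}

\begin{proof}
Outside a proper analytic subset of $M$, the dimension of $T_PM\cap iT_PM$ is constant. We may therefore work in a small analytic coordinate cube, carrying smooth real vector fields $X_1,X_2$ with $X_2P_\lambda=iX_1P_\lambda\ne0$. Put $L=(X_1-iX_2)/2$, so that $\bar LP_\lambda=0$ and $LP_\lambda\ne0$. Let $F(\lambda)=\ell(P_\lambda^n)$, with $n\geq2$. Then $\bar LF=0$. By Cauchy's estimates, $F$ extends holomorphically to a fixed complex neighbourhood of the cube, with $|F|\le e^{Cn\log n}$. Since $[\bar L,L]=-\frac i2[X_1,X_2]$, a direct computation gives
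\[
\re\bar LL\log(1+|F|^2)=\frac{|LF|^2}{(1+|F|^2)^2}+\frac{\im(\bar F\,[X_1,X_2]F)}{2(1+|F|^2)} .
\]
Integrate against a test function $\chi\ge0$. After two integrations by parts, the left-hand side contributes $O(n\log n)$. So does the last term, by Lemma \ref{landau}(2) applied on the coordinate lines. Hence
\[
\int\chi(\lambda)\,\psi_\lambda\big(P_\lambda(D)^{n-1}f\big)\,d\lambda\le\frac{C\log n}n,\qquad\text{where}\quad\psi_\lambda(h)=\frac{|((LP_\lambda)(D)h)(0)|^2}{(1+|(P_\lambda(D)h)(0)|^2)^2}.
\]
It follows that $\sum_nn^{-1/2}\psi_\lambda(P_\lambda(D)^{n-1}f)<\infty$ for almost every $\lambda$. The function $\psi_\lambda$ is continuous and not identically zero. So for small $c>0$, the non-empty open set $\{\psi_\lambda>c\}$ is visited with density zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
Consider the property
\begin{center}
$(*)$\quad each connected real-analytic submanifold contained in $\T M$\\ is totally real at some point.
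\end{center}
Since $FHC(\omega T)=FHC(T)$ for $\omega\in\T$ \cite[Theorem 6.28]{BM}, Proposition \ref{complex} shows that common frequent hypercyclicity implies $(*)$. By Baire's theorem, $(*)$ also holds if $\T M$ is a countable union of totally real submanifolds. It remains to deduce both conditions from $(*)$.

We claim that $\T M$ is then a countable union of totally real submanifolds tangent to the vector field $a\mapsto ia$. It is enough to prove this for $\T M_0$, where $M_0\subset M$ is a connected real-analytic submanifold, and we use induction on $\dim M_0$. Let $V_a=T_aM_0+\R ia$. Outside a proper analytic subset $M_1$ of $M_0$, the real dimension of $V_a$ and the complex dimension of its complex span are constant. By the constant rank theorem, $\T(M_0\setminus M_1)$ is a countable union of real-analytic submanifolds with tangent spaces $\omega V_a$, $\omega\in\T$. By $(*)$ the two dimensions are equal, so these submanifolds are totally real. Finally $M_1$ is a countable union of real-analytic submanifolds of smaller dimension \cite{BiM}. This proves the claim.

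On one of these submanifolds, of dimension $k$, choose local coordinates with $\partial_ka=ia$. The symbol is $a\cdot z$, and $\partial_ku=0$ identically. By total reality, $a,\partial_1a,\dots,\partial_{k-1}a$ are independent over $\C$. So there is $z$ with $a\cdot z=1$ and $\partial_ja\cdot z=0$ for $j<k$. This is a regular point of the envelope, with $r=k$.

Thus $\T M$ is covered by countably many sets $W_i$, each with functions $g_N^i=Jy_N$ given by Proposition \ref{local}. We have no compactness here, but homogeneity replaces it. Denote by $g^{[m]}$ the homogeneous part of degree $m$ of $g$. As $\|y_N\|\le1$ for large $N$, there are constants $C_i\geq1$ such that, for all $N$, all $a,w\in\C^d$ and $n\le m$,
\[
|\partial_a^n(g_N^i)^{[m]}(w)|\le C_i^{m+1}\frac{|a|^n|w|^{m-n}}{(m-n)!}.
\]
Let $N_j=8^j$ and let $i(j)$ be the $2$-adic valuation of $j$. Put $f_j=g_{N_j}^{i(j)}$ if $C_{i(j)}\le\log N_j$, and $f_j=0$ otherwise. Then
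\[
f=\sum_{j\ge1}\ \sum_{N_j\le m\le3N_j}f_j^{[m]}
\]
is entire. If $N_j\le n\le2N_j$, only degrees $m>3N_j$ contribute to $\partial_a^n(f-f_j)$. Therefore
\[
|\partial_a^n(f-f_j)(w)|\le2\sum_{m>3N_j}\frac{(\log m)^{m+1}\max(1,|a|,|w|)^m}{\lceil m/3\rceil!},
\]
which tends to $0$ locally uniformly as $j\to\infty$. By Proposition \ref{local}(2), $f\in FHC(\partial_a)$ for all $a\in W_i$ and all $i$.
\end{proof}

\subsection{Arbitrary smooth families}

We use the following facts from real algebraic geometry \cite{BCR}. A semialgebraic set is a finite union of Nash manifolds, each Nash diffeomorphic to a cube, and these can be chosen so that a given semialgebraic map is smooth on each of them. A semialgebraic relation has a semialgebraic selection. Finally, the real Nullstellensatz states that if a real polynomial $h$ vanishes on the real zero set of an ideal, then $h^{2m}$ plus a sum of squares belongs to that ideal, for some $m$.

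\begin{proof}[Proof of Theorem \ref{pde}]
Corollary \ref{tempered} gives (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. For the other implications we may assume that $\Lambda$ is open in $\R^k$. Put $g_j=\partial_jP/P$.

\smallskip
(c)$\Rightarrow$(d). First, a Zariski dense semialgebraic subset of $\C^d$ has a point near which it is a set of uniqueness for holomorphic functions. Indeed, it contains a Zariski dense image of a Nash map from a cube. The $d$ components of this map are algebraic functions which are algebraically independent over $\C$. By the Jacobian criterion its differential has complex rank $d$ somewhere, and there its complexification is open.

Let $r(\lambda)$ be the maximal rank of $d_z(P,\partial_1P,\dots,\partial_kP)$ over $z\in\C^d$. This function is lower semicontinuous, so after discarding a nowhere dense closed set we may assume that it is locally constant. Outside a proper algebraic set $Z_\lambda\subset\C^d$, this rank is attained, $P\ne0$ and $d_zP\ne0$. Let $z\in\Sigma_\lambda\setminus Z_\lambda$. After reordering the parameters, (R1) holds at $(\lambda,z)$ with $r=r(\lambda)$. As in \eqref{chart}, we get coordinates $(\lambda,s',s'')$ near this point, with
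\[
s'=-i(\log P,g_1,\dots,g_{r-1}),
\]
ranging over a product of balls, the ball for $s'$ having a real centre. By maximality of the rank, $g_j=ih_j(\lambda,s')$ for $j\ge r$, with $h_j$ holomorphic in $s'$. Countably many such charts cover all the points under consideration.

In each chart the holomorphic functions $h_j(\lambda,s')-\overline{h_j(\lambda,\overline{s'})}$ vanish on $\Sigma_\lambda$. If $\Sigma_\lambda$ is Zariski dense, so is the semialgebraic set $\Sigma_\lambda\setminus Z_\lambda$. Then, in one of the charts, these functions vanish identically for this $\lambda$. For a given chart this is a closed condition on $\lambda$. By (c), it holds on a non-empty open set of $\lambda$ for some chart. There (R2) holds, and the points with $s'$ real are regular.

\smallskip
(b)$\Rightarrow$(c). Let $f$ be as in (b) on an open set $W$, and suppose that $\Sigma_\lambda$ is Zariski dense only for a meagre set of $\lambda$. By Baire's theorem we may shrink $W$ so that, for some $m$,
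\begin{equation}\label{poly}
\sup_{|w|\le1}|P_\lambda(D)^nf(w)|\le m(n+1)^m,\qquad\lambda\in W,\ n\in\N .
\end{equation}

\emph{Step 1: an algebraic identity.} Give $\RR=\C[\tau,\tau^{-1},\xi_1,\dots,\xi_k]$ the conjugate-linear involution defined by $\tau^*=\tau^{-1}$ and $\xi_j^*=-\xi_j$. Its self-adjoint elements form the real coordinate ring of $\T\times i\R^k$. Let $\pi_\lambda:\RR\to\C[z][1/P_\lambda]$ be the substitution $\tau=P_\lambda$, $\xi_j=g_j$. Its kernel $I$ is the prime ideal of the Zariski closure $\mathcal V$ of the range of $(P_\lambda,g_1,\dots,g_k)$ in $\C^*\times\C^k$.

Suppose that a polynomial $q\ne0$ vanishes on $\Sigma_\lambda$. By Chevalley's theorem, the image of $\{qP_\lambda\ne0\}$ contains a non-empty Zariski open subset of $\mathcal V$. This image misses $\T\times i\R^k$. So some $R\in\RR\setminus I$ vanishes on $\mathcal V\cap(\T\times i\R^k)$, which is the real zero set of the ideal $\{H+H^*:\,H\in I\}$. Applying the real Nullstellensatz to $RR^*$, we get elements of $\RR$ such that
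\begin{equation}\label{cert}
\sum_{l=0}^pR_l^*R_l=H+H^*,\qquad\pi_\lambda(H)=0,\qquad\pi_\lambda(R_0)\ne0,
\end{equation}
$R_0$ being a power of $R$.

Once $p$ and the degrees are bounded, \eqref{cert} is a semialgebraic relation between the coefficients of $(P_\lambda,\partial_1P_\lambda,\dots,\partial_kP_\lambda)$ and those of $(H,R_0,\dots,R_p)$. So the tuples of the first kind for which \eqref{cert} can be solved form a countable union of submanifolds, on each of which a solution can be chosen smoothly. The preimages of these submanifolds in $W$ are locally closed and cover a residual set. One of them has interior points. After shrinking $W$, we may therefore assume that \eqref{cert} holds for all $\lambda\in W$, with $H,R_l\in C^\infty(W)\otimes\RR$. We write $\pi$ for the corresponding substitution, with values in $\MM=C^\infty(W)[z][1/P]$, and put $\varrho=\pi(R_0)$.

\smallskip
\emph{Step 2: an energy estimate.} For $q\in\MM$ and large $n$, let $F_q(n,\lambda)=\ell(P_\lambda^nq_\lambda)$. Then
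\begin{equation}\label{rules}
F_{Pq}(n,\lambda)=F_q(n+1,\lambda),\qquad\partial_jF_q=nF_{g_jq}+F_{\partial_jq}.
\end{equation}
Say that an ideal of $\MM$ has \emph{exponent} $\alpha$ if, for each $q$ in it and each compact set $W'\subset W$,
\[
\sum_{N\le n\le2N}\int_{W'}|F_q(n,\lambda)|^2\,d\lambda=O(N^\alpha).
\]
By \eqref{poly} and Cauchy's estimates, $\MM$ has exponent $2m+1$. We claim that if $\varrho^a\MM$ has exponent $\alpha$, then $\varrho^{a+2}\MM$ has exponent $\alpha-1$.

Fix $0\le\chi\in C_c^\infty((0,\infty)\times W)$ and put
\[
\langle q,q'\rangle=\sum_n\int\chi(n/N,\lambda)F_q(n,\lambda)\overline{F_{q'}(n,\lambda)}\,d\lambda .
\]
Let $q,q'\in\varrho^{a+1}\MM$, so that $\partial_jq,\partial_jq'\in\varrho^a\MM$. By \eqref{rules}, a shift of $n$ and an integration by parts give respectively
\[
\langle Pq,q'\rangle=\langle q,P^{-1}q'\rangle+O(N^{\alpha-1}),\qquad\langle g_jq,q'\rangle=-\langle q,g_jq'\rangle+O(N^{\alpha-1}).
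\]
Iterating, we get $\langle\pi(R)q,q'\rangle=\langle q,\pi(R^*)q'\rangle+O(N^{\alpha-1})$ for every $R\in C^\infty(W)\otimes\RR$. Now \eqref{cert} yields
\[
\langle\varrho q,\varrho q\rangle\le\sum_l\langle\pi(R_l)q,\pi(R_l)q\rangle=2\re\langle\pi(H)q,q\rangle+O(N^{\alpha-1})=O(N^{\alpha-1}),
\]
which proves the claim.

Consequently some ideal $\varrho^a\MM$ has exponent $-1$. Let $q=P^b\varrho^a$, with $b$ so large that $q$ is a polynomial in $z$. Each $q_\lambda$ is non-zero. Summing over dyadic values of $N$, we find that $\ell(P_\lambda^nq_\lambda)\to0$ for almost every $\lambda\in W$. For such $\lambda$, a non-zero functional tends to $0$ along the orbit of $f$. So $f$ is not hypercyclic for $P_\lambda(D)$, a contradiction.
\end{proof}

\section{Remark: is the growth restriction needed?}\label{S5}

Theorems \ref{shift} and \ref{direct} and Proposition \ref{complex} put no restriction on the common vector. Theorem \ref{pde} does, because its energy estimate gains only one power of $N$ at each step. For hypercyclicity the restriction is essential: the positive multiples of the differentiation operator on $H(\C)$ share a hypercyclic function \cite{CS}, although their envelopes are empty. For frequent hypercyclicity we have not been able to decide whether it can be removed.

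\begin{quest}
Does condition (c) of Theorem \ref{pde} hold as soon as the operators $P_\lambda(D)$ share a frequently hypercyclic function, tempered or not?
\end{quest}

\end{document}
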